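\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\tc}{{\rm tc}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
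\newcommand{\mX}{\mathcal{X}}

\title[Weakly special test configurations and complements]{A short proof of the correspondence between weakly special test configurations and lc places of complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhou that the weakly special test configurations of an lc log Fano pair correspond to its lc places of complements, and that these places are dreamy. The complement is built directly from finitely many $\bC^*$-invariant divisors, without any invariant from K-stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. An \emph{lc log Fano pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\bQ$-divisor such that $-K_X-\Delta$ is an ample $\bQ$-Cartier divisor and $(X,\Delta)$ is log canonical. A \emph{complement} of $(X,\Delta)$ is an effective $\bQ$-divisor $D\sim_\bQ-K_X-\Delta$ for which $(X,\Delta+D)$ is lc. A prime divisor $E$ over $X$ is an \emph{lc place of complements} if its log discrepancy $A_{X,\Delta+D}(E)$ vanishes for some complement $D$.

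\begin{definition}
A test configuration $(\mX,\Delta_\tc;-K_\mX-\Delta_\tc)$ of $(X,\Delta;-K_X-\Delta)$ is \emph{weakly special} when its central fiber $\mX_0$ is irreducible and the pair $(\mX,\Delta_\tc+\mX_0)$ is lc.
\end{definition}

Our aim is a short proof of the following theorem of Chen and Zhou \cite[Theorem 1.2]{CZ21}. They state it for strictly lc pairs, the klt case being due to Blum, Liu and Xu \cite[Appendix A]{BLX22}. The proof below treats both cases at once.

\begin{theorem}\label{thm: main1}
Let $(X,\Delta)$ be an lc log Fano pair.
\begin{enumerate}
\item If $E$ is an lc place of complements and $c\in\bZ^+$, then $(X,\Delta;-K_X-\Delta)$ has a non-trivial weakly special test configuration with $\ord_{\mX_0}|_{K(X)}=c\cdot\ord_E$.
\item Every non-trivial weakly special test configuration of $(X,\Delta;-K_X-\Delta)$ satisfies $\ord_{\mX_0}|_{K(X)}=c\cdot\ord_E$ for some $c\in\bZ^+$ and some lc place of complements $E$.
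\end{enumerate}
\end{theorem}

\begin{remark}
The main simplification is in (2), where a complement has to be found. For klt pairs, \cite{BLX22} obtains it by degenerating bounded local complements on the cone over $X$, while \cite[Theorem 4.10]{Xu21} uses the inequality of Xu and Zhuang between the log canonical slope and the Ding invariant \cite[Theorem 4.3]{XZ20}. Chen and Zhou carry the second method over to lc pairs. This takes a formula for the generalized Futaki invariant, an approximation theorem for Ding invariants of filtrations, valuations computing thresholds of graded sequences of ideals \cite{JM12}, and a division into three cases because the thresholds can vanish \cite[Sections 3, 4 and 6]{CZ21}. The later results \cite[Theorem 4.8]{ABB23} and \cite[Theorem 2.21]{Liu26} concern degenerations of a given log Calabi--Yau pair, so there the complement is part of the data.

We use none of these tools. We take finitely many $D_i\sim_\bQ-K_X-\Delta$ whose extensions to $\mX$ have no common point, form explicit convex combinations of at most two of them, and show that a general member of the linear system which these span is the required complement. Log resolutions, Bertini's theorem and basic facts on divisorial valuations are enough.
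\end{remark}

Part (1) depends on a finite generation statement, phrased in Fujita's terminology.

\begin{definition}[{\cite[Definition 1.3]{Fuj19}}]
Let $E$ be a prime divisor on a normal projective birational model $f:Y\to X$. It is \emph{dreamy} if, for some $r\in\bZ^+$ making $L:=-r(K_X+\Delta)$ Cartier, the algebra
\begin{equation}\label{eq: dreamy}
\bigoplus_{k\in\bN}\bigoplus_{j\in\bN}H^0(Y,kf^*L-jE)
\end{equation}
is finitely generated. This algebra does not depend on $Y$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{CZ21}}]\label{thm: main2}
The lc places of complements of an lc log Fano pair are dreamy.
\end{theorem}

\begin{remark}
We reprove this as well. Like \cite{CZ21}, we work over the affine cone of $X$ and rely on the minimal model program of \cite{Bir12,HX13}. This is the only deep input of the paper, and it plays no part in Theorem \ref{thm: main1}(2). We observe that \eqref{eq: dreamy} is, up to truncation, a log canonical ring on the total space of a line bundle. The auxiliary valuation centered at the vertex, its extraction, the vanishing theorem and the passage through an associated graded ring in \cite[Section 5]{CZ21} are then unnecessary.
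\end{remark}

\section{Preliminaries}

This section fixes notation and states the results that we quote. Singularities of pairs are as in \cite{KM98}. From now on $(X,\Delta)$ is an lc log Fano pair, and $t$ is the coordinate of $\bA^1$.

\subsection{Gauss extension}
By a \emph{divisorial valuation} on $X$ we mean $w=q\cdot\ord_F$, where $q\in\bQ^+$ and $F$ is a prime divisor on a normal birational model $Y$ of $X$. If $K_X+B$ is $\bQ$-Cartier, we put $A_{X,B}(w)=q\cdot A_{X,B}(F)$. The trivial valuation has log discrepancy $0$. For a $\bQ$-Cartier divisor $D$ we have $A_{X,B+D}(w)=A_{X,B}(w)-w(D)$, which is an affine function of $D$.

The \emph{Gauss extension} of a valuation $w$ of $K(X)$ is the valuation $\tilde w$ of $K(X)(t)$ given by
$$\tilde w\Big(\sum_jf_jt^j\Big)=\min_j\big(w(f_j)+j\big).$$
For $w=q\cdot\ord_F$, it is the monomial valuation with weights $(q,1)$ along $F\times\bA^1$ and $Y\times\{0\}$. It is therefore divisorial, and its log discrepancy is the corresponding weighted sum of the log discrepancies of these two divisors. Hence
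\begin{equation}\label{eq: gauss}
A_{X\times\bA^1,\,B\times\bA^1+X\times\{0\}}(\tilde w)=A_{X,B}(w).
\end{equation}
This also holds for the trivial valuation, whose Gauss extension is $\ord_{X\times\{0\}}$.

We use two basic facts from \cite[Lemmas 4.1 and 4.2]{BHJ17}. The restriction to $K(X)$ of a divisorial valuation of $K(X)(t)$ is divisorial or trivial. A $\bC^*$-invariant valuation of $K(X)(t)$ with value $1$ on $t$ is the Gauss extension of its restriction.

\subsection{Test configuration}

\begin{definition}
A \emph{test configuration} $(\mX,\Delta_\tc;\mL)$ of $(X,\Delta;-K_X-\Delta)$ is a normal variety $\mX$, flat and projective over $\bA^1$, with an effective $\bQ$-divisor $\Delta_\tc$ and a relatively ample $\bQ$-line bundle $\mL$. The triple is equipped with a $\bC^*$-action lifting the standard one on $\bA^1$, and with an equivariant identification with $(X,\Delta;-K_X-\Delta)\times\bC^*$ over $\bC^*$. It is \emph{trivial} if the identification extends over $\bA^1$.
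\end{definition}

For brevity, we call a test configuration \emph{integral} if $\mL=-K_\mX-\Delta_\tc$ and $\mX_0={\rm div}(t)$ is a prime divisor which is not a component of $\Delta_\tc$. Weakly special test configurations are integral, since the coefficients of an lc pair are at most $1$. For a $\bQ$-divisor $D$ on $X$, let $D_\tc$ be the closure of $D\times\bC^*$ in $\mX$. In the integral case this agrees with the notation $\Delta_\tc$.

\begin{lemma}\label{lem: valuation}
Let $\mX$ be an integral test configuration and $v:=\ord_{\mX_0}|_{K(X)}$. Then $\ord_{\mX_0}=\tilde v$, and $v$ determines $\mX$. If $\mX$ is non-trivial, then $v=c\cdot\ord_E$ for some $c\in\bZ^+$ and some prime divisor $E$ over $X$.
\end{lemma}

\begin{proof}
The valuation $\ord_{\mX_0}$ is invariant and takes the value $1$ on $t$, so it equals $\tilde v$. Two integral test configurations with the same $v$ are thus isomorphic in codimension one, compatibly with their boundaries. Since $-K_\mX-\Delta_\tc$ is relatively ample on both, they are isomorphic. In particular, if $\mX$ is non-trivial then so is $v$. It is then divisorial, and it takes integer values.
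\end{proof}

\subsection{Minimal model program}
The next two results are needed only in Section \ref{sec: dreamy}.

\begin{theorem}[dlt modification, {\cite[Corollary 3.6]{Bir12}}]\label{thm: dlt}
Let $E$ be an lc place of a projective lc pair $(X,B)$. There is a projective birational morphism $f:Y\to X$ such that $E$ is a divisor on $Y$, and $K_Y+B_Y=f^*(K_X+B)$ defines a $\bQ$-factorial dlt pair with $B_Y\geq0$.
\end{theorem}

To have $E$ on $Y$, one starts the usual construction from a log resolution on which $E$ appears. The construction contracts only divisors with positive log discrepancy for $(X,B)$.

\begin{theorem}[{\cite[Theorem 1.1]{Bir12}}; see also {\cite[Theorem 1.6]{HX13}}]\label{thm: mmp}
Let $T\to Z$ be a projective birational morphism of normal varieties, with $Z$ affine. Let $(T,\Gamma+G)$ be an lc pair, where $\Gamma$ and $G$ are effective $\bQ$-divisors, $G$ is $\bQ$-Cartier, and $K_T+\Gamma+G\sim_\bQ0$. Then $(T,\Gamma)$ has a good log minimal model over $Z$. In particular, $\bigoplus_{j\in\bN}H^0(T,\lfloor j(K_T+\Gamma)\rfloor)$ is a finitely generated $\bC$-algebra.
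\end{theorem}

The cited theorem allows a Mori fiber space as an alternative outcome, but this cannot occur when $T\to Z$ is birational.

\section{Computation of log discrepancies}

Both halves of Theorem \ref{thm: main1} rest on one comparison of $\mX$ with $X\times\bA^1$. When $D$ is a complement and $a=0$, it is the crepant comparison in the proof of \cite[Theorem 6.1]{CZ21}. We shall also apply it when $(X,\Delta+D)$ is not lc.

\begin{lemma}\label{lem: crepant}
Let $\mX$ be an integral test configuration and $v:=\ord_{\mX_0}|_{K(X)}$. Let $D\sim_\bQ-K_X-\Delta$ be effective, and put $a:=A_{X,\Delta+D}(v)$. Then $D_\tc$ is $\bQ$-Cartier, and
$$\big(\mX,\ \Delta_\tc+D_\tc+(1-a)\mX_0\big)\quad\text{and}\quad\big(X\times\bA^1,\ (\Delta+D)\times\bA^1+X\times\{0\}\big)$$
have the same log discrepancies. Consequently, every divisorial valuation $w$ on $X$ satisfies
\begin{equation}\label{eq: key}
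A_{X,\Delta+D}(w)-A_{X,\Delta+D}(v)=A_{\mX,\Delta_\tc+\mX_0}(\tilde w)-\tilde w(D_\tc).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mW$ be a common resolution of $\mX$ and $X\times\bA^1$, and let $K_\mW+\mB$ be the pullback of the log canonical divisor of the second pair. A multiple of $K_\mW+\mB$ is principal. Hence its pushforward to $\mX$ is $\bQ$-Cartier and pulls back to $K_\mW+\mB$.

The pushforward of $\mB$ agrees with $\Delta_\tc+D_\tc$ over $\bC^*$. Its coefficient along $\mX_0$ is $1-a$, by \eqref{eq: gauss} and $\ord_{\mX_0}=\tilde v$. So the two pairs have the same log discrepancies. The divisor $D_\tc$ is $\bQ$-Cartier because $K_\mX+\Delta_\tc$ and $\mX_0$ are.

Finally, $\tilde w(t)=1$ and $\mX$ is proper over $\bA^1$, so $\tilde w$ has a center on $\mX$. Its log discrepancy for the first pair is $A_{\mX,\Delta_\tc+\mX_0}(\tilde w)-\tilde w(D_\tc)+a$. For the second pair it is $A_{X,\Delta+D}(w)$, by \eqref{eq: gauss}.
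\end{proof}

\begin{corollary}\label{cor: finite}
Let $\mX$ be weakly special and $v:=\ord_{\mX_0}|_{K(X)}$. There are effective $\bQ$-divisors $D_1,\dots,D_n\sim_\bQ-K_X-\Delta$ such that, for every divisorial valuation $w$ on $X$,
\begin{equation}\label{eq: finite}
A_{X,\Delta+D_i}(w)\geq A_{X,\Delta+D_i}(v)\quad\text{for at least one }i.
\end{equation}
\end{corollary}

\begin{proof}
For a sufficiently divisible $m$, the line bundle $-m(K_\mX+\Delta_\tc)$ is globally generated. Its space of sections is spanned by eigenvectors of $\bC^*$, so there are eigenvectors $\sigma_1,\dots,\sigma_n$ without a common zero. Let $mD_i$ be the restriction of ${\rm div}(\sigma_i)$ to the fiber $X$ over $t=1$. Being invariant, ${\rm div}(\sigma_i)$ is the sum of $mD_{i,\tc}$ and a non-negative multiple of $\mX_0$. Thus the $D_{i,\tc}$ have no common point, and given $w$, one of them does not contain the center of $\tilde w$. For $D=D_i$ with this index, the right side of \eqref{eq: key} is $A_{\mX,\Delta_\tc+\mX_0}(\tilde w)\geq0$.
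\end{proof}

\section{Dreamy property}\label{sec: dreamy}

Here we identify \eqref{eq: dreamy}, up to truncation, with a log canonical ring.

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Let $D$ be a complement with $A_{X,\Delta+D}(E)=0$. Applying Theorem \ref{thm: dlt} to $(X,\Delta+D)$, we get $f:Y\to X$ with $K_Y+B_Y\sim_\bQ0$ and $B_Y\geq E$. Choose $r$ such that $L=-r(K_X+\Delta)$ is very ample, and set
$$R:=\bigoplus_{k\in\bN}H^0(X,kL),\qquad Z:=\Spec R,\qquad p:T:=\Spec_Y\bigoplus_{k\in\bN}\mO_Y(kf^*L)\to Y.$$
As $f^*L$ is globally generated, $T$ is a closed subvariety of $Y\times Z$, so $T\to Z$ is projective. Away from the vertex of the cone $Z$ it is a base change of $f$, so it is birational.

Let $S$ be the zero section of the line bundle $p:T\to Y$. Locally over $Y$, the pair $(T,p^*B_Y+S)$ is the product of $(Y,B_Y)$ and $(\bA^1,\{0\})$, so it is lc. If $z$ is a linear fiber coordinate, the relative form $dz/z$ does not depend on the choice of $z$. Therefore
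$$K_T+p^*B_Y+S\sim_\bQ p^*(K_Y+B_Y)\sim_\bQ0.$$
Theorem \ref{thm: mmp} now applies with $G:=p^*E$ and $\Gamma:=p^*(B_Y-E)+S$. Since $K_T+\Gamma\sim_\bQ-G$, a Veronese subalgebra of
$$\bigoplus_{j\in\bN}H^0(T,-jG)=\bigoplus_{j\in\bN}\bigoplus_{k\in\bN}H^0(Y,kf^*L-jE)$$
is finitely generated. An $\bN$-graded domain with a finitely generated Veronese subalgebra is finitely generated, so $E$ is dreamy.
\end{proof}

\section{Correspondence}

We treat the two directions of Theorem \ref{thm: main1} in turn. The first uses the standard Rees construction (cf.\ \cite{BHJ17,Fuj19}), whose properties we check directly.

\begin{theorem}\label{thm: tc}
Let $E$ be an lc place of complements and $c\in\bZ^+$. Then $v:=c\cdot\ord_E$ equals $\ord_{\mX_0}|_{K(X)}$ for a non-trivial weakly special test configuration $\mX$.
\end{theorem}

\begin{proof}
Keep $D$, $r$, $L$ and $R=\bigoplus_kR_k$ from Section \ref{sec: dreamy}, and put
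$$\mR:=\bigoplus_{k\in\bN}\bigoplus_{j\in\bZ}\{s\in R_k\mid v(s)\geq j\}\cdot t^{-j}\ \subset\ R[t,t^{-1}].$$
By Theorem \ref{thm: main2}, the algebra \eqref{eq: dreamy} has finitely many generators $s_l$, of bidegrees $(k_l,j_l)$. Then $\mR$ is generated over $\bC[t]$ by the $s_lt^{-cj_l}$. So $\mX:=\Proj\mR$, for the grading by $k$, is flat and projective over $\bA^1$. The grading by $j$ gives it a $\bC^*$-action, and $\mR[t^{-1}]=R[t,t^{-1}]$ identifies it with $X\times\bC^*$ over $\bC^*$.

Let $e$ be a generator of $L$ at the center of $v$, so that $R\subset K(X)[e]$. Extend $\tilde v$ to a valuation of $K(X)(e,t)$ by $\tilde v(\sum f_{kj}e^kt^j)=\min(v(f_{kj})+j)$. Then
$$\mR=R[t,t^{-1}]\cap\{\tilde v\geq0\},\qquad t\mR=R[t,t^{-1}]\cap\{\tilde v>0\}.$$
Hence $\mR$ is normal, $t\mR$ is prime, and $\tilde v$ is the $t$-adic order on $\mR$. Thus $\mX$ is normal, $\mX_0$ is a prime divisor, and $\ord_{\mX_0}=\tilde v$ on $K(X)(t)$.

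Let $\Delta_\tc$ be the closure of $\Delta\times\bC^*$. For sufficiently divisible $k$, the ample line bundle $\mO_\mX(k)$ and the Weil divisor $-kr(K_\mX+\Delta_\tc)$ have the same class away from $\mX_0$. As $\mX_0$ is prime and principal, they have the same class on $\mX$. So $-K_\mX-\Delta_\tc$ is $\bQ$-Cartier and relatively ample, and $\mX$ is an integral test configuration. It is non-trivial because $v$ is.

Now apply Lemma \ref{lem: crepant} to the complement $D$. Here $a=0$, and the pair on $X\times\bA^1$ is lc because $(X,\Delta+D)$ is. Therefore $(\mX,\Delta_\tc+D_\tc+\mX_0)$ is lc, and it stays lc when $D_\tc$ is removed.
\end{proof}

For the other direction, we have to replace the divisors of Corollary \ref{cor: finite} by a single one. Step 1 below is the classical Fourier--Motzkin elimination, applied to the scaling factor of a valuation. It is a finite counterpart of the convexity and rescaling argument in the proof of \cite[Theorem 4.3]{XZ20}.

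\begin{theorem}\label{thm: complement}
Let $\mX$ be a non-trivial weakly special test configuration and $v:=\ord_{\mX_0}|_{K(X)}$. Then $A_{X,\Delta+D}(v)=0$ for some complement $D$.
\end{theorem}

\begin{proof}
Take $D_1,\dots,D_n$ from Corollary \ref{cor: finite}. Put $a_i:=A_{X,\Delta+D_i}(v)$, and split the indices into $I:=\{i\mid a_i\leq0\}$ and $J:=\{j\mid a_j>0\}$. Let $\mS$ be the finite set formed by
$$D_i\quad(i\in I)\qquad\text{and}\qquad D_{ij}:=\frac{a_jD_i-a_iD_j}{a_j-a_i}\quad(i\in I,\ j\in J).$$
These are convex combinations of $D_1,\dots,D_n$, so they are effective and $\bQ$-linearly equivalent to $-K_X-\Delta$. Since $A_{X,\Delta+D_{ij}}(v)=0$, we have
\begin{equation}\label{eq: v}
A_{X,\Delta+C}(v)\leq0\quad\text{for all }C\in\mS.
\end{equation}

\textbf{Step 1.} \emph{For every prime divisor $F$ over $X$ there is $C\in\mS$ with $A_{X,\Delta+C}(F)\geq0$.}

Assume that this fails for $F$, and put $b_l:=A_{X,\Delta+D_l}(F)$ for $1\leq l\leq n$. Then
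$$b_i<0\quad(i\in I),\qquad a_jb_i<a_ib_j\quad(i\in I,\ j\in J).$$
Let $q_0:=\max_{i\in I}a_i/b_i\geq0$, with $q_0:=0$ if $I$ is empty. We have $q_0b_j<a_j$ for all $j\in J$. This is clear if $I$ is empty, and otherwise follows on dividing the second inequality by $b_i<0$ for a maximizing $i$. Pick a rational $q>q_0$ so close to $q_0$ that still $qb_j<a_j$ for all $j\in J$. For $i\in I$, the inequality $q>a_i/b_i$ gives $qb_i<a_i$. So $w=q\cdot\ord_F$ violates \eqref{eq: finite}, a contradiction. In particular, $\mS$ is not empty.

\textbf{Step 2.} \emph{A general member of the linear system spanned by $\mS$ is the desired complement.}

Choose $N\in\bZ^+$ such that $NC\in|-N(K_X+\Delta)|$ for all $C\in\mS$, with $N(K_X+\Delta)$ Cartier. Let $\Lambda$ be the linear system spanned by the $NC$. Take a log resolution $g:Y\to X$ of $(X,\Delta)$ and of the base ideal of $\Lambda$, and write $K_Y+\Delta_Y=g^*(K_X+\Delta)$. For a general $H\in\Lambda$, write $g^*H=\Phi+M$, where $\Phi$ is the fixed part and $M$ is a general member of a base point free system. By Step 1, the coefficient in $\Delta_Y+\frac1N\Phi$ of any prime divisor $F\subset Y$ is
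$$1-A_{X,\Delta}(F)+\min_{C\in\mS}\ord_F(C)=1-\max_{C\in\mS}A_{X,\Delta+C}(F)\leq1.$$
By Bertini's theorem, $M$ is smooth and transverse to the snc divisor $\Supp\Delta_Y\cup\Supp\Phi$. So $\Delta_Y+\frac1Ng^*H$ has snc support and coefficients at most $1$, and $D:=\frac1NH$ is a complement.

The section defining $H$ is a linear combination of those defining the $NC$. Together with \eqref{eq: v}, this gives $v(D)\geq\min_{C\in\mS}v(C)\geq A_{X,\Delta}(v)$, that is, $A_{X,\Delta+D}(v)\leq0$. Equality holds because $(X,\Delta+D)$ is lc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Part (1) is Theorem \ref{thm: tc}. Part (2) follows from Lemma \ref{lem: valuation} and Theorem \ref{thm: complement}.
\end{proof}

\begin{corollary}
The map $\mX\mapsto\ord_{\mX_0}|_{K(X)}$ is a bijection from the non-trivial weakly special test configurations of $(X,\Delta;-K_X-\Delta)$, up to isomorphisms extending the identity of $X\times\bC^*$, to the valuations $c\cdot\ord_E$ with $c\in\bZ^+$ and $E$ an lc place of complements.
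\end{corollary}

\begin{proof}
Theorem \ref{thm: main1} identifies the image, and Lemma \ref{lem: valuation} gives injectivity.
\end{proof}

\end{document}
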